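\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A spectral theorem for generic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a simple symmetric operator with finite deficiency indices $(n,n)$. We prove that for almost every boundary condition in the Grassmannian $Gr(n,2n)$, the corresponding extension of $T$ is quasi-similar to a normal operator. This normal operator is the orthogonal sum of the absolutely continuous part of a self-adjoint extension and a diagonal operator with simple non-real eigenvalues. The extension need not be dissipative, and nothing is assumed about the spectra of the self-adjoint extensions. For real operators we obtain such a model for random separated boundary conditions, and here $n=+\infty$ is allowed. This covers lattice Schr\"odinger operators with an arbitrary bounded real background and a decaying random complex potential. For entire operators we show that all incomplete and all Nevanlinna exceptional boundary conditions lie on two Schubert hyperplanes determined by the Weyl curve.
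\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The spectral theorem describes every self-adjoint extension of a symmetric operator $T$. When the deficiency indices are $(n,n)$ with $n<+\infty$, however, the self-adjoint extensions are a null set among all extensions defined by $n$ boundary conditions. The latter are parameterized by the Grassmannian $Gr(n,2n)$, and it is natural to ask what kind of operator a typical point of $Gr(n,2n)$ produces.

Y.~Wang proposed in \cite{W1} to treat all these extensions together by means of the Weyl curve of $T$ in $Gr(n,2n)$. Each boundary condition determines a Schubert hyperplane, and eigenvalues arise where the curve meets it. For \emph{entire} operators, whose Weyl curves are defined on all of $\C$, he brought Nevanlinna theory to bear on the problem. Under a non-degeneracy assumption, he showed that almost every boundary condition has the expected number of eigenvalues. In \cite{W2} he proved that almost every extension of an entire operator with $n=1$ has complete root vectors.

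For $n=1$ every extension is dissipative up to sign, and this case is classical even without discreteness of the spectrum. Frostman's theorem and Ginzburg's operator version of it \cite{Gi} remove the singular factor from the characteristic function of almost every dissipative extension. The theory of weak contractions \cite[Chap.~VIII]{SF} then describes the operator. For $n\geq2$ the dissipative boundary conditions and their adjoints fill only two of the $n+1$ open orbits of the pseudounitary group in $Gr(n,2n)$. On the other orbits the characteristic function is no longer contractive. Functional models and spectral subspaces for such operators were constructed by Naboko \cite{N1,N2} and by Makarov and Vasyunin \cite{MV}, but these subspaces can be very badly placed. For instance, Baranov and Yakubovich \cite{BY} found rank one perturbations of compact self-adjoint operators which have complete eigenvectors while their adjoints do not. The decomposition theorems known to us rely on extra regularity, such as smoothness of the perturbation \cite{PY} or a limiting absorption principle \cite{FF}.

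The main result of this paper (Thm.~\ref{main}) says that these difficulties occur only on a null set. \emph{For every simple symmetric operator with finite deficiency indices $(n,n)$ and almost every boundary condition, the extension is quasi-similar to $A^{ac}\oplus D$. Here $A^{ac}$ is the absolutely continuous part of a self-adjoint extension and $D$ is diagonal with simple non-real eigenvalues.} Thus the absolutely continuous spectrum survives with its multiplicity, and the singular spectrum, however wild, is entirely replaced by eigenvalues. If there is no absolutely continuous spectrum, the eigenvectors are complete. As a special case, almost every perturbation of an arbitrary self-adjoint operator by a complex matrix acting in a given finite-dimensional subspace is quasi-similar to a normal operator. Examples show that ``quasi-similar'' cannot be improved to ``similar'', and that the exceptional set can contain a real hypersurface.

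Separated boundary conditions, which include complex potentials and complex point interactions, are themselves a null set when $n\geq2$. For real operators we prove that almost all of them have such a model too (Thm.~\ref{real}). This theorem remains true for $n=+\infty$ under a first moment condition. We do not know whether that condition can be relaxed to summability.

For entire operators the exceptional set can be located. We show that there are two Schubert hyperplanes outside of which \emph{every} boundary condition has complete root vectors, and has the expected integrated eigenvalue count with a bounded error along a sequence of radii (Thm.~\ref{entire}). No non-degeneracy of the Weyl curve is needed. This answers, in a qualitative form, the request in \cite[\S~10]{W1} for a defect relation adapted to Schubert hyperplanes. For $n=1$, completeness is treated in \cite{W2}.

The proof of the main theorem rests on the fact that a Schubert hyperplane has real codimension two. Consequently the solution of a random boundary value problem has boundary data in weak $L^2$. Paired with an $H^2$ function, this gives a function that just fails to be integrable, and the Painlev\'e theorem for $H^1$ is not available. We prove a substitute that works exactly at this endpoint (Thm.~\ref{unique}). Its proof adapts the truncation by outer functions from Aleksandrov's work on the $A$-integral \cite{Al}. Averaging over the perturbation is familiar in the self-adjoint theory \cite{SW,AM}. The quadratic small-ball estimate for complex randomness is also what drives the regularization of finite matrices in \cite{BKMS}.

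The paper is arranged as follows. \S~\ref{s2} collects what we need about boundary value problems, and \S~\ref{s3} contains the uniqueness theorem. In \S~\ref{s4} we attach a spectral transform to a boundary condition and give a criterion for it to yield a normal model. The criterion is verified for finite deficiency indices in \S~\ref{s5} and for real operators in \S~\ref{s6}. \S~\ref{s7} deals with entire operators, and \S~\ref{s8} with applications.

\begin{center}\textbf{Conventions and notations}\end{center}

Hilbert spaces are complex and separable, and inner products are linear in the first variable. Symmetric operators are closed but need not be densely defined. If $T$ is not densely defined, then $T^*$ and the extensions of $T$ are read as linear relations, and a vector $f\in\ker(T^*-\lambda)$ stands for the pair $(f,\lambda f)$; see \cite{BHS} and \cite[Appendix B]{W1}. All arguments below apply in both cases.

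A \emph{quasi-affinity} is a bounded injective operator with dense range. Closed operators $S$ and $N$ with a common regular point $\mu$ are \emph{quasi-similar} if there are quasi-affinities $X$ and $Y$ with
\[(S-\mu)^{-1}X=X(N-\mu)^{-1},\qquad Y(S-\mu)^{-1}=(N-\mu)^{-1}Y.\]
Equivalently, $XN\subset SX$ and $YS\subset NY$.

We write $\D$ for the unit disc, $\nu$ for normalized arc length on $\T=\partial\D$, and $dA$ for area measure. The map $\lambda(z)=i(1+z)/(1-z)$ identifies $\D$ with $\C_+$. The notation $F(x\pm i0)$ refers to non-tangential limits. The letter $C$ denotes constants that may change from line to line. Standard facts on Hardy spaces can be found in \cite{Ga}.

\section{Boundary value problems revisited}\label{s2}

Let $T$ be a simple symmetric operator in $H$ with deficiency indices $(n,n)$, $1\leq n\leq+\infty$. Simplicity means that the spaces $\ker(T^*-\lambda)$, $\lambda\notin\R$, span $H$. Fix a boundary triplet $(G,\Gamma_0,\Gamma_1)$, where $G$ is $\C^n$ or $\ell^2$ with standard basis $\{e_j\}_{j\geq1}$. Thus
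\begin{equation}\label{green}
(T^*f,g)-(f,T^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g).
\end{equation}
Let $T_0$ be the self-adjoint extension defined by $\Gamma_0f=0$, and let $T_0^{ac}$ be its absolutely continuous part. For $\lambda\notin\R$, the $\gamma$-field $\gamma(\lambda)$ is the inverse of $\Gamma_0$ on $\ker(T^*-\lambda)$, and $M(\lambda)=\Gamma_1\gamma(\lambda)$ is the Weyl function. Both are holomorphic, $M(\bar\lambda)=M(\lambda)^*$, and
\begin{equation}\label{kernel}
(\lambda-\bar\mu)\,\gamma(\mu)^*\gamma(\lambda)=M(\lambda)-M(\mu)^*.
\end{equation}

Fix numbers $v_j>0$ with $\sum_jv_j<+\infty$, and put
\[Z=\diag(\sqrt{v_j}),\qquad Q(\lambda)=ZM(\lambda)Z.\]
Then $Q$ is a Nevanlinna function with values in the trace class. For a bounded operator $\Omega$ on $G$, let $T_\Omega$ be the extension defined by
\[\Gamma_0f=Z\Omega Z\,\Gamma_1f.\]
We shall use three known facts.

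\begin{itemize}
\item[(F1)] $T_\Omega^*=T_{\Omega^*}$. A non-real $\lambda$ lies in $\rho(T_\Omega)$ if and only if $I-\Omega Q(\lambda)$ is invertible, and $\dim\ker(T_\Omega-\lambda)=\dim\ker(I-\Omega Q(\lambda))$. See \cite[Chap.~2]{BHS}.
\item[(F2)] The limits $Q(x\pm i0)$ exist in the Hilbert--Schmidt norm for almost every $x\in\R$ \cite{BE,N3}.
\item[(F3)] The multiplicity function of $T_0^{ac}$ equals $\rk\Im Q(x+i0)$ almost everywhere \cite{MN}. Indeed, the vectors $\gamma(i)Ze_j$ generate $H$ under $T_0$. The matrix $\Im Q(x+i0)$ is $\pi(1+x^2)$ times the Gram matrix of their components at $x$ in the direct integral for $T_0^{ac}$.
\end{itemize}

Suppose that $I-\Omega Q(\pm i)$ are invertible. By the analytic Fredholm theorem, $\sigma(T_\Omega)\setminus\R$ is discrete in $\C\setminus\R$, and the following functions are meromorphic there:
\begin{gather*}
\Lambda(\lambda)=Q(\lambda)(I-\Omega Q(\lambda))^{-1},\qquad \eta_k=\Lambda e_k,\\
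\zeta_k=(I-\Omega Q)^{-1}e_k=e_k+\Omega\eta_k,\qquad u_k=\gamma Z\zeta_k.
\end{gather*}
The vector $u_k(\lambda)$ solves the boundary value problem
\[T^*u=\lambda u,\qquad \Gamma_0u-Z\Omega Z\,\Gamma_1u=Ze_k.\]
Hence $u_k(\lambda)-u_k(\mu)$ satisfies the boundary condition of $T_\Omega$. For distinct non-real $\lambda,\mu\in\rho(T_\Omega)$ this gives
\begin{equation}\label{res}
(T_\Omega-\mu)^{-1}u_k(\lambda)=\frac{u_k(\lambda)-u_k(\mu)}{\lambda-\mu}.
\end{equation}
For fixed $\lambda$ the vectors $u_k(\lambda)$ are total in $\ker(T^*-\lambda)$. By simplicity, all the $u_k(\lambda)$ together are total in $H$.

For $\lambda\in\C_\pm$ the operator $Q(\lambda)\pm i$ is invertible, and we set
\[\tilde\gamma(\lambda)=\gamma(\lambda)Z(Q(\lambda)\pm i)^{-1},\qquad h_f(\lambda)=\tilde\gamma(\lambda)^*f\quad(f\in H).\]
Then
\begin{equation}\label{pair}
(u_k(\lambda),f)=(\eta_k(\lambda)\pm i\zeta_k(\lambda),\,h_f(\lambda)),\qquad\lambda\in\C_\pm.
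\end{equation}
The second factor on the right does not depend on $\Omega$, and it obeys the usual bound from the theory of dissipative operators.

\begin{lemma}\label{hardy}
The function $\lambda\mapsto h_f(\bar\lambda)$ belongs to the $G$-valued Hardy space $H^2$ of each half plane, with norm at most $\sqrt\pi\,\|f\|$.
\end{lemma}
\begin{proof}
Let $\lambda,\mu\in\C_\pm$ and $\tilde B=(Q\mp i)(Q\pm i)^{-1}$. By \eqref{kernel},
\[\tilde\gamma(\mu)^*\tilde\gamma(\lambda)=\frac{\pm i}{2(\lambda-\bar\mu)}\big(I-\tilde B(\mu)^*\tilde B(\lambda)\big).\]
The scalar factor equals $(k_\lambda,k_\mu)_{L^2(\R)}$, where $k_\lambda(x)=(4\pi)^{-1/2}(x-\lambda)^{-1}$. So for finite sums over points of one half plane,
\[\Big\|\sum\tilde\gamma(\lambda_j)g_j\Big\|^2=\Big\|\sum k_{\lambda_j}g_j\Big\|^2-\Big\|\sum k_{\lambda_j}\tilde B(\lambda_j)g_j\Big\|^2.\]
There is therefore a contraction $V:L^2(\R;G)\to H$ with $V(k_\lambda g)=\tilde\gamma(\lambda)g$. It follows that
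\[h_f(\lambda)=(4\pi)^{-1/2}\int_\R\frac{(V^*f)(x)}{x-\bar\lambda}\,dx,\]
and the claim is the $L^2$ bound for Cauchy integrals.
\end{proof}

\section{A uniqueness theorem in Hardy spaces}\label{s3}

If $F_1,F_2\in H^1(\D)$ and $F_1=\overline{F_2}$ on $\T$, then both functions are constant. This fails in $H^p$ for $p<1$. The next theorem treats a borderline case.

\begin{theorem}\label{unique}
Let $p>0$, and let $F_1,F_2\in H^p(\D)$ satisfy $F_1=\overline{F_2}$ almost everywhere on $\T$. Suppose that $|F_1|\leq ab$ on $\T$, where $0\leq a\in L^2(\nu)$, $b\geq1$ and
\begin{equation}\label{weak}
\liminf_{s\to+\infty}\,s^2\int_\T\log^+\frac bs\,d\nu<+\infty.
\end{equation}
Then $F_1$ and $F_2$ are constant.
\end{theorem}
\begin{proof}
Let $s$ run through a sequence tending to $+\infty$ along which the expression in \eqref{weak} is at most $L$. Let $\phi_s$ be the outer function with $|\phi_s|=\min(1,s/b)$ on $\T$ and $\phi_s(0)>0$. Then
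\begin{equation}\label{outer}
\|1-\phi_s\|_2^2\leq2(1-\phi_s(0))\leq2\int_\T\log^+\frac bs\,d\nu\leq\frac{2L}{s^2}.
\end{equation}
On $\T$ we have $|F_j\phi_s|\leq a\min(b,s)$, so $F_j\phi_s\in H^2$ by Smirnov's theorem.

Fix $m\geq1$. The $m$-th Taylor coefficient of $F_1\phi_s$ is $\int F_1\phi_s\bar\tau^m\,d\nu(\tau)$. On the other hand,
\[\int F_1\overline{\phi_s}\,\bar\tau^m\,d\nu=\overline{\int F_2\phi_s\tau^m\,d\nu}=0.\]
Every complex number $\phi$ satisfies $|\phi-\bar\phi|=2|\phi||\sin\arg\phi|\leq2|\phi||1-\phi|$. Subtracting the two integrals, we see that the coefficient has modulus at most
\[2\int a\min(b,s)\,|1-\phi_s|\,d\nu\leq2\,\big\|a\min(b/s,1)\big\|_2\cdot s\|1-\phi_s\|_2.\]
The last factor is bounded by \eqref{outer}, and the first tends to zero by dominated convergence. Since $\phi_s\to1$ locally uniformly in $\D$, the $m$-th Taylor coefficient of $F_1$ vanishes. Thus $F_1$ is constant, and so is $F_2$.
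\end{proof}

\emph{Remark}. Condition \eqref{weak} holds when $b$ is in weak $L^2$. It cannot be replaced by $b\in L^q$ for any fixed $q<2$. To see this, take $F_1=F_2=i(1+z)/(1-z)$, $a=|1-\tau|^{-1/2+\varepsilon}$ and $b=2|1-\tau|^{-1/2-\varepsilon}$.

\section{Boundary condition and its spectral transform}\label{s4}

\begin{definition}
An extension $S$ of $T$ has a normal model if it is a densely defined operator quasi-similar to $T_0^{ac}\oplus D$, where $D$ is a normal operator with an orthonormal basis of eigenvectors whose eigenvalues form a discrete subset of $\C\setminus\R$. Either summand may be absent.
\end{definition}

In this case $S$ and $D$ have the same eigenvalues with the same multiplicities, and $S$ has no Jordan chains of length greater than one. If $T_0^{ac}$ is absent, the eigenvectors of $S$ are complete, and so are those of $S^*$.

For $z\in\D$ and $\lambda=\lambda(z)$ put
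\[b_k(z)=1+\|\eta_k(\lambda)\|+\|\eta_k(\bar\lambda)\|.\]
We set $b_k(z)=+\infty$ if $\lambda$ or $\bar\lambda$ belongs to $\sigma(T_\Omega)$.

\begin{definition}\label{adm}
The operator $\Omega$ is admissible if the following hold.\\
i) $I-\Omega Q(\pm i)$ are invertible, and so are $I-\Omega Q(x\pm i0)$ for almost every $x\in\R$.\\
ii) Each $\eta_k$ has only simple poles.\\
iii) For each $k$, $\liminf_{r\to1}\int_\T b_k(r\tau)\,d\nu(\tau)<+\infty$.\\
iv) For each $k$, the boundary values of $b_k$ satisfy \eqref{weak}.
\end{definition}

By i) and (F2), the functions $\eta_k$, $\zeta_k$ and $b_k$ have finite boundary values almost everywhere, so iv) makes sense.

\begin{theorem}\label{crit}
If $\Omega$ and $\Omega^*$ are admissible, then $T_\Omega$ has a normal model.
\end{theorem}

We first construct the transform, and then prove the theorem through three lemmas. Let $\Omega$ be admissible and $S=T_\Omega$. By \eqref{pair} and Lemma~\ref{hardy}, for each $f\in H$ the jump
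\[J_kf(x)=(f,u_k(x+i0))-(f,u_k(x-i0))\]
exists for almost every $x$. Here the boundary values are those of the scalar function $(f,u_k(\lambda))$. Regarding the boundary function $b_k$ as a function of $x\in\R$, we have
\[\|J_kf/b_k\|_{L^2(\R)}\leq2\sqrt\pi\,(1+\|\Omega\|)\|f\|.\]
Enumerate the nonzero residues of all the functions $u_k$ and normalize them to unit vectors $\psi_m$. Let $p_m$ be the corresponding poles. Define a bounded operator
\[\mathcal F:H\to\bigoplus_kL^2(\R)\oplus\bigoplus_m\C,\qquad
\mathcal Ff=\Big(\big(2^{-k}J_kf/b_k\big)_k,\ \big(2^{-m}(f,\psi_m)\big)_m\Big).\]
Let $N_0$ be the normal operator on the target space that multiplies by $x$ on each $L^2(\R)$ and by $p_m$ on the $m$-th copy of $\C$. Taking jumps and residues in \eqref{res}, we obtain
\begin{equation}\label{inter}
\mathcal F\,\big((S-\mu)^{-1}\big)^*=\big((N_0-\mu)^{-1}\big)^*\mathcal F,\qquad\mu\notin\Sigma:=\R\cup\sigma(S).
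\end{equation}

\begin{lemma}\label{inj}
$\mathcal F$ is injective.
\end{lemma}
\begin{proof}
Let $\mathcal Ff=0$ and fix $k$. The poles of $u_k$ are simple and their residues are orthogonal to $f$. Hence $F(\lambda)=(\lambda+i)(u_k(\lambda),f)$ is holomorphic in $\C\setminus\R$. With $\lambda=\lambda(z)$ put
\[F_1(z)=F(\lambda),\qquad F_2(z)=\overline{F(\bar\lambda)},\]
\[a(z)=(1+\|\Omega\|)\,|\lambda+i|\,\big(\|h_f(\lambda)\|+\|h_f(\bar\lambda)\|\big).\]
Both $F_j$ are holomorphic in $\D$. Since $|\bar\lambda+i|\leq|\lambda+i|$, formula \eqref{pair} gives $|F_j|\leq ab_k$.

Multiplication by $\lambda+i$ carries $H^2(\C_+)$ into $H^2(\D)$. So Lemma~\ref{hardy} shows that the $L^2$ means of $a$ over the circles $|z|=r$ are bounded, and that its boundary function is in $L^2(\nu)$. By H\"older's inequality,
\[\int|F_j(r\tau)|^{2/3}d\nu\leq\Big(\int a(r\tau)^2d\nu\Big)^{1/3}\Big(\int b_k(r\tau)\,d\nu\Big)^{2/3}.\]
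The left side increases with $r$, so iii) implies $F_j\in H^{2/3}$.

The equality $J_kf=0$ means that $F_1=\overline{F_2}$ on $\T$. By iv) and Thm.~\ref{unique}, both functions are constant. As $F_2(0)=\overline{F(-i)}=0$, we get $F\equiv0$. Thus $f$ is orthogonal to all $u_k(\lambda)$, and $f=0$.
\end{proof}

\begin{lemma}\label{red}
The closure $\mathcal K$ of the range of $\mathcal F$ reduces $N_0$.
\end{lemma}
\begin{proof}
The closed set $\Sigma$ has area zero. By the Hartogs--Rosenthal theorem \cite[Chap.~II]{Gam}, the functions $t\mapsto(t-\mu)^{-1}$ with $\mu\notin\Sigma$ span a dense subspace of $C_0(\Sigma)$. So \eqref{inter} shows that $\mathcal K$ is invariant under $\varphi(N_0)^*$ for every $\varphi\in C_0(\Sigma)$. This family of operators is closed under taking adjoints.
\end{proof}

\begin{lemma}\label{mult}
The restriction $N=N_0|_{\mathcal K}$ is unitarily equivalent to $T_0^{ac}\oplus D$, where $D$ is diagonal with eigenvalues among the $p_m$.
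\end{lemma}
\begin{proof}
The spectral projection of $N$ for $\R$ splits $N$ into a diagonal part and an absolutely continuous self-adjoint part. The latter acts in the closure of the $L^2$ components of $\mathcal FH$. If $\{f_l\}$ is a total sequence in $H$, its multiplicity at almost every $x$ is therefore the rank of the matrix $(J_kf_l(x))_{k,l}$.

Take for $f_l$ the vectors $f=\gamma(\mu)Ze_j$, where $\bar\mu$ runs over a countable dense subset of $\C\setminus\Sigma$. By \eqref{kernel},
\[(u_k(\lambda),f)=\frac{\big(\eta_k(\lambda)-Q(\bar\mu)(e_k+\Omega\eta_k(\lambda)),\,e_j\big)}{\lambda-\bar\mu}.\]
Write $Q^\pm=Q(x\pm i0)$ and $\Lambda^\pm=\Lambda(x\pm i0)$. Then
\[\overline{J_kf(x)}=\frac{\big((I-Q(\bar\mu)\Omega)(\Lambda^+-\Lambda^-)e_k,\,e_j\big)}{x-\bar\mu}.\]
The operators $I-Q(\bar\mu)\Omega$ are invertible, so the rank in question is $\rk(\Lambda^+-\Lambda^-)$. Finally,
\[\Lambda^+-\Lambda^-=(I-Q^+\Omega)^{-1}(Q^+-Q^-)(I-\Omega Q^-)^{-1},\]
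and $Q^+-Q^-=2i\Im Q^+$. The lemma follows from (F3).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{crit}]
By Lemmas~\ref{inj} and \ref{red}, $X=\mathcal F^*|_{\mathcal K}$ is a quasi-affinity. By \eqref{inter} it satisfies $(S-\mu)^{-1}X=X(N-\mu)^{-1}$.

Apply the same construction to $S^*=T_{\Omega^*}$ and take adjoints. This gives a normal operator $N'$ and a quasi-affinity $Y$ with $Y(S-\mu)^{-1}=(N'-\mu)^{-1}Y$. In particular, $(S-\mu)^{-1}$ is injective and has dense range, so $S$ is a densely defined operator.

The quasi-affinity $YX$ intertwines the bounded normal operators $(N-\mu)^{-1}$ and $(N'-\mu)^{-1}$. By the Fuglede--Putnam theorem, so does the unitary factor of its polar decomposition. Hence $N'$ is unitarily equivalent to $N$, and $S$ is quasi-similar to $N$. Lemma~\ref{mult} completes the proof.
\end{proof}

Admissibility will be obtained by averaging.

\begin{proposition}\label{aver}
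Let $\Omega$ be a random bounded operator on $G$. Assume that\\
a) for each fixed compact operator $Q_0$, the operator $I-\Omega Q_0$ is almost surely invertible;\\
b) there is a measurable function $\kappa\geq1$ on $\D$ with $\sup_{r<1}\int\kappa(r\tau)\,d\nu<+\infty$ such that
\[\PP\big(b_k(z)>t\big)\leq\kappa(z)\,t^{-2}\quad\text{for all }k,\ z\in\D,\ t>0.\]
Then $\Omega$ is almost surely admissible.
\end{proposition}
\begin{proof}
Condition i) of Def.~\ref{adm} follows from a) and Fubini's theorem. Integrating b) gives
\[\EE\,b_k(z)\leq2\kappa(z),\qquad \EE\log^+\frac{b_k(z)}s\leq\int_s^\infty\frac{\kappa(z)}{t^3}\,dt=\frac{\kappa(z)}{2s^2}.\]
By the first inequality, $b_k$ is almost surely integrable over $\D$ with respect to area. This excludes poles of order two or more and proves ii). The same inequality and Fatou's lemma give iii).

The second inequality and Fatou's lemma, applied as $r\to1$, give
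\[\EE\,s^2\int_\T\log^+\frac{b_k}s\,d\nu\leq C\]
for all $s>0$. Applying Fatou's lemma once more, as $s\to+\infty$ through the integers, we obtain iv).
\end{proof}

\section{Symmetric operators with finite deficiency index}\label{s5}

In this section $n<+\infty$ and $Z=I$. A point $y\in Gr(n,2n)$ is an $n$-dimensional subspace of $G\oplus G$. It defines the extension $T_y$ by the condition $(\Gamma_0f,\Gamma_1f)\in y$. The Weyl curve $W(\lambda)\in Gr(n,2n)$ is the graph of $M(\lambda)$. ``Almost every'' refers to the $\mathbb U(2n)$-invariant probability measure $\PP$ on $Gr(n,2n)$, whose null sets are the Lebesgue null sets in coordinate charts.

\begin{theorem}\label{main}
Let $T$ be a simple symmetric operator with finite deficiency indices $(n,n)$, and let $A$ be a self-adjoint extension of $T$. For almost every $y\in Gr(n,2n)$, the extension $T_y$ is a densely defined operator quasi-similar to $A^{ac}\oplus D$. Here $D$ is a diagonal operator whose eigenvalues are simple and form a discrete subset of $\C\setminus\R$.
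\end{theorem}

For $w,y\in Gr(n,2n)$, let $\vartheta(w,y)\in[0,1]$ be the modulus of the determinant of the $2n\times2n$ matrix formed by an orthonormal basis of $w$ and one of $y$. Put
\[\vartheta_y(\lambda)=\vartheta(W(\lambda),y).\]
In the notation of \cite[\S~10]{W1}, this is the norm $\|s_y(W(\lambda))\|$ of the normalized section defining the Schubert hyperplane of $y$. The theorem needs two elementary estimates.

\begin{lemma}\label{proj}
If $\vartheta(w,y)>0$, the projection onto $w$ along $y$ has norm at most $1/\vartheta(w,y)$.
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto $y^\bot$. The projection in question is $(P|_w)^{-1}P$. The singular values of $P|_w$ are at most $1$ and their product is $\vartheta(w,y)$. So the least of them is at least $\vartheta(w,y)$.
\end{proof}

\begin{lemma}\label{small}
There is a constant $C_n$ such that $\PP\{y:\vartheta(w,y)<\varepsilon\}\leq C_n\varepsilon^2$ for all $w$ and all $\varepsilon>0$.
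\end{lemma}
\begin{proof}
Realize $y$ as the span of the first $n$ columns $y_1,\dots,y_n$ of a Haar distributed unitary matrix. Then $\vartheta(w,y)=d_1\cdots d_n$, where $d_j$ is the distance from $y_j$ to $w+\mathrm{span}\{y_1,\dots,y_{j-1}\}$.

Given the preceding columns, $y_j$ is uniformly distributed on the unit sphere of a space of complex dimension $2n-j+1$. Almost surely, $d_j$ is the length of its projection onto a subspace of dimension $n-j+1$. Hence the $d_j^2$ are independent with distributions $\mathrm{Beta}(n-j+1,n)$. The density of $d_n^2$ is at most $n$, and $\EE d_j^{-2}<+\infty$ for $j<n$. Conditioning on $d_1,\dots,d_{n-1}$, we get
\[\PP(\vartheta<\varepsilon)\leq n\varepsilon^2\prod_{j<n}\EE d_j^{-2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
Choose the boundary triplet so that $T_0=A$. Almost every $y$ has the form $\{(\Omega g,g):g\in G\}$, and then $T_y=T_\Omega$. The law of $\Omega$ is equivalent to Lebesgue measure. Condition a) of Prop.~\ref{aver} holds because $\det(I-\Omega Q_0)$ is a nonzero polynomial in $\Omega$.

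The vector $(\zeta_k(\lambda),\eta_k(\lambda))$ lies in $W(\lambda)$ and differs from $(e_k,0)$ by an element of $y$. By Lemma~\ref{proj},
\[b_k(z)\leq1+\frac1{\vartheta_y(\lambda)}+\frac1{\vartheta_y(\bar\lambda)},\qquad\lambda=\lambda(z).\]
So Lemma~\ref{small} gives condition b) with a constant $\kappa$. Thus almost every $\Omega$ is admissible. The map $\Omega\mapsto\Omega^*$ preserves null sets, and Thm.~\ref{crit} applies.

It remains to show that the eigenvalues are simple. By Lemma~\ref{small}, $1/\vartheta_y$ is locally area integrable in $\C\setminus\R$ for almost every $y$. Locally $\vartheta_y$ is comparable to $|\det(I-\Omega M)|$, so this determinant has only simple zeros. By (F1) all eigenspaces are one-dimensional.
\end{proof}

The next two examples show the limits of the theorem. In them we use the maps $\Gamma_\pm=(\Gamma_1\pm i\Gamma_0)/\sqrt2$ and the contractive Weyl function $B=(M-i)(M+i)^{-1}$. By \cite[\S~5]{W1}, every holomorphic map $B:\C_+\to\D$ comes from a simple symmetric operator with $n=1$.

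\begin{example}
Quasi-similarity cannot be replaced by similarity. Let $B$, viewed on $\D$, be an infinite Blaschke product with $(1-|z|)B'(z)\to0$ as $|z|\to1$; see \cite{St}. For $|c|<1$, the non-real eigenvalues of the extension $\Gamma_-f=c\,\Gamma_+f$ are the solutions of $B(p)=c$ in $\C_+$. By \eqref{green}, the eigenvectors can be scaled to have Gram matrix $\big(i/(p-\bar q)\big)$, which is that of the Szeg\H{o} kernels. If the extension were similar to a normal operator, the normalized eigenvectors would be a Riesz sequence, and the points $p$ would be an interpolating sequence. For almost every $c$, the function $(B-c)/(1-\bar cB)$ is an infinite Blaschke product. The condition on $B'$ prevents its zeros from being interpolating.
\end{example}

\begin{example}
The exceptional set in Frostman's theorem is polar, but here it can contain a real hypersurface. Let $B$ be a Blaschke product with no finite angular derivative at any point \cite{Fr}, and let $S$ be the corresponding symmetric operator. Denote its extension $\Gamma_-f=c\,\Gamma_+f$ by $S_c$. For $|c|=1$, $S_c$ is self-adjoint with purely singular continuous spectrum \cite{Cl}.

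Take $T=S\oplus S$ and the boundary condition $\Gamma_-f=Y\Gamma_+f$, where the $2\times2$ matrix $Y$ has distinct eigenvalues $c_1,c_2$. A matrix diagonalizing $Y$ acts on $H\oplus H$ and makes this extension similar to $S_{c_1}\oplus S_{c_2}$. If $|c_1|=1$, the eigenvectors are incomplete. Since $A^{ac}$ is absent, the conclusion of Thm.~\ref{main} fails.
\end{example}

\section{Real symmetric operators}\label{s6}

We now allow $n=+\infty$. We assume that $M(\lambda)$ is a \emph{symmetric} matrix in the basis $\{e_j\}$. This holds for a real symmetric operator with a real boundary triplet \cite[\S~11]{W1}.

\begin{theorem}\label{real}
Let $T$ be a simple symmetric operator with deficiency indices $(n,n)$, $n\leq+\infty$, and with a symmetric Weyl function. Let $v_j>0$ satisfy
\[\sum_jj\,v_j<+\infty.\]
Let $\omega_j$ be independent complex random variables. Suppose that for some $K\geq1$ we have $|\omega_j|\leq K$, and that each $\omega_j$ has a density bounded by $K$ with respect to area. Then the extension defined by the separated boundary conditions
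\[(\Gamma_0f,e_j)=v_j\omega_j\,(\Gamma_1f,e_j)\quad\text{for all }j\]
almost surely has a normal model.
\end{theorem}

This extension is $T_\Omega$ with $\Omega=\diag(\omega_j)$. Since $\Omega^*$ satisfies the same assumptions, it suffices to check the two conditions of Prop.~\ref{aver}. Let $P_r$, $r\geq0$, be the orthogonal projection onto the span of the $e_j$ with $j\leq r$.

\begin{lemma}\label{inv}
For each compact $Q_0$, the operator $I-\Omega Q_0$ is almost surely invertible.
\end{lemma}
\begin{proof}
Choose $r$ with $K\|(I-P_r)Q_0\|<1$ and condition on the $\omega_j$ with $j>r$. The operator $U=I-\Omega(I-P_r)Q_0$ is then fixed and invertible, and
\[I-\Omega Q_0=(I-\Omega P_rQ_0U^{-1})U.\]
The determinant of the first factor is a polynomial in $\omega_1,\dots,\omega_r$ that equals $1$ at the origin. So it is almost surely nonzero.
\end{proof}

The symmetry of $M$ enters in the next lemma. It turns the entries of $\eta_k$ into derivatives of a single diagonal entry of $\Lambda$.

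\begin{lemma}\label{tail}
There is a constant $C$ depending only on $K$ such that, for all $\lambda\notin\R$, all $k$ and $r$, and all $t>0$,
\[\PP\big(\|P_r\eta_k(\lambda)\|>t\big)\leq C\,r\,t^{-2}.\]
\end{lemma}
\begin{proof}
Fix $\lambda$ and write $\Lambda_{jk}=(\Lambda e_k,e_j)$. The matrix $\Lambda=Q(I-\Omega Q)^{-1}=(I-Q\Omega)^{-1}Q$ is symmetric. When $\omega_j$ is increased by $h$, the entry $\Lambda_{lk}$ becomes
\begin{equation}\label{rankone}
\Lambda_{lk}+\frac{h\,\Lambda_{lj}\Lambda_{jk}}{1-h\Lambda_{jj}}.
\end{equation}
So $\Lambda_{kk}$, as a function of $\omega_j$, is constant or a M\"obius transformation, and its derivative is $\Lambda_{jk}^2$. Its spherical derivative is therefore
\[\sigma_j=\frac{|\Lambda_{jk}|^2}{1+|\Lambda_{kk}|^2}.\]
The Riemann sphere has area $\pi$ in this normalization. Hence $\int\sigma_j^2\,dA(\omega_j)\leq\pi$, and $\EE\sigma_j\leq\sqrt{\pi K}$.

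Replace $\omega_k$ by an independent copy $\omega_k'$, and mark the resulting quantities with a prime. They are independent of $\omega_k$. With $g=\Lambda'_{kk}$, formula \eqref{rankone} gives
\begin{equation}\label{split}
\|P_r\eta_k\|^2=\frac{1+|g|^2}{|1-(\omega_k-\omega_k')g|^2}\sum_{j\leq r}\sigma_j'.
\end{equation}
We claim that, conditionally on the primed quantities,
\begin{equation}\label{ball}
\PP\big(|1-(\omega_k-\omega_k')g|^2<\varepsilon(1+|g|^2)\big)\leq17\pi K^3\varepsilon\quad\text{for all }\varepsilon>0.
\end{equation}
If $|g|\geq1/(4K)$, this event confines $\omega_k$ to a disc of squared radius $\varepsilon(1+|g|^{-2})\leq17K^2\varepsilon$. If $|g|<1/(4K)$, the event is empty unless $\varepsilon>1/8$, in which case \eqref{ball} is trivial. This proves the claim.

By \eqref{split} and \eqref{ball},
\[\PP(\|P_r\eta_k\|>t)\leq17\pi K^3t^{-2}\sum_{j\leq r}\EE\sigma_j'\leq Crt^{-2}.\qedhere\]
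\end{proof}

We next show that, on average, only boundedly many components of $\eta_k$ matter. For $\lambda\in\C_\pm$ put $L(\lambda)=Q(\lambda)(Q(\lambda)\pm i)^{-1}$. This operator is compact. Let $r(\lambda)$ be the least $r\geq0$ such that
\[\|(I-P_r)L(\lambda)\|\leq\frac1{2K+2}.\]

\begin{lemma}\label{active}
For $\lambda\in\rho(T_\Omega)\setminus\R$ we have $\|\eta_k(\lambda)\|\leq1+2\|P_{r(\lambda)}\eta_k(\lambda)\|$. Moreover, the means of $r(\lambda(z))+r(\overline{\lambda(z)})$ over the circles in $\D$ centered at $0$ are at most $C\sum_jjv_j$.
\end{lemma}
\begin{proof}
We have $\eta_k=Q\zeta_k=L(\eta_k\pm i\zeta_k)$ and $\|\eta_k\pm i\zeta_k\|\leq1+(K+1)\|\eta_k\|$. So for $r=r(\lambda)$,
\[\|(I-P_r)\eta_k\|\leq\tfrac12+\tfrac12\|\eta_k\|,\]
and the first assertion follows.

The operator $2L-I=(Q\mp i)(Q\pm i)^{-1}$ is a contraction. Hence $\|L^*e_j\|^2\leq\Re(Le_j,e_j)$. The right side is harmonic, so its means over the circles equal its value at $\lambda=\pm i$. There we use the identity
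\[L=\mp iQ\pm iQ(Q\pm i)^{-1}Q.\]
Together with $Q=ZMZ$ it gives $|(L(\pm i)e_j,e_j)|\leq Cv_j$.

Now $\|(I-P_r)L\|^2\leq\sum_{j>r}\|L^*e_j\|^2$. By Chebyshev's inequality, the set where $r(\lambda)>r$ has measure at most $C\sum_{j>r}v_j$ on each circle. Summing over $r\geq0$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{real}]
Lemma~\ref{inv} is condition a) of Prop.~\ref{aver}. The integer $r(\lambda)$ is not random. So Lemmas~\ref{tail} and \ref{active} give condition b) with
\[\kappa(z)=C\big(1+r(\lambda(z))+r(\overline{\lambda(z)})\big).\]
Thus $\Omega$ and $\Omega^*$ are almost surely admissible, and Thm.~\ref{crit} applies.
\end{proof}

\section{Entire operators}\label{s7}

Let $T$ be entire with finite deficiency index $n$, so that $W$ extends to a holomorphic curve $\C\to Gr(n,2n)$. We recall the following from \cite[\S~10]{W1}. A boundary condition $y$ is \emph{non-degenerate} if $\vartheta_y\not\equiv0$. In this case the spectrum of $T_y$ is the discrete zero set of $\vartheta_y$, and it consists of eigenvalues of finite algebraic multiplicity. Their integrated counting function $N_T(r,y)$ satisfies the First Main Theorem
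\[N_T(r,y)=h_T(r)-m_T(r,y)+O(1),\qquad m_T(r,y)=\int_\T\log\frac1{\vartheta_y(r\tau)}\,d\nu(\tau)\geq0.\]
The height $h_T$ depends only on $T$. The boundary condition is \emph{Nevanlinna exceptional} if $\liminf_{r\to+\infty}m_T(r,y)/h_T(r)>0$.

Write $w^{\bot_s}$ for the complement of $w$ with respect to the form \eqref{green}. Then $W(\bar\lambda)=W(\lambda)^{\bot_s}$ and $T_y^*=T_{y^{\bot_s}}$. Since $Gr(n,2n)$ is compact, $W(ir)$ has a limit point as $r\to+\infty$.

\begin{theorem}\label{entire}
Let $w$ be any limit point of $W(ir)$ as $r\to+\infty$, and let $y$ be transversal to both $w$ and $w^{\bot_s}$. Then\\
i) $y$ is non-degenerate, and $N_T(r,y)=h_T(r)+O(1)$ along a sequence $r\to+\infty$;\\
ii) the root vectors of $T_y$ are complete, and so are those of $T_y^*$.
\end{theorem}

The reason is that two values of the Weyl curve control its proximity to a Schubert hyperplane on a whole disc.

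\begin{lemma}\label{area}
For all $y$ and all $r>0$,
\[\frac1{\pi r^2}\int_{|\lambda|<r}\log\frac1{\vartheta_y}\,dA\leq4\log\frac{2^n}{\vartheta_y(ir)\,\vartheta_y(-ir)}.\]
\end{lemma}
\begin{proof}
The passage from $(\Gamma_0,\Gamma_1)$ to $(\Gamma_+,\Gamma_-)$ is unitary. In the latter coordinates, $W(\lambda)$ for $\lambda\in\C_+$ is the graph of the contraction $B(\lambda)$. Using this holomorphic frame, we find a holomorphic function $\psi$ on $\C_+$ with
\[\vartheta_y=\frac{2^{n/2}|\psi|}{\det(I+B^*B)^{1/2}}.\]
Thus $|\psi|\leq\vartheta_y\leq2^{n/2}|\psi|$, and $\log(1/|\psi|)$ is non-negative and superharmonic. We may assume $\psi(ir)\neq0$.

The map $z=(\lambda-ir)/(\lambda+ir)$ sends $\C_+$ onto $\D$, and $|dz/d\lambda|\geq1/(2r)$ for $|\lambda|<r$. The mean value inequality in $\D$ now gives
\[\int_{|\lambda|<r,\ \Im\lambda>0}\log\frac1{\vartheta_y}\,dA\leq4\pi r^2\log\frac1{|\psi(ir)|}\leq4\pi r^2\log\frac{2^{n/2}}{\vartheta_y(ir)}.\]
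The lower half plane is treated in the same way.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{entire}]
Choose $r_k\to+\infty$ with $W(ir_k)\to w$. Then $\vartheta_y(\pm ir_k)$ have positive limits, so $y$ is non-degenerate. By Lemma~\ref{area}, for large $k$,
\begin{equation}\label{mean}
\frac2{r_k^2}\int_0^{r_k}m_T(t,y)\,t\,dt=\frac1{\pi r_k^2}\int_{|\lambda|<r_k}\log\frac1{\vartheta_y}\,dA\leq C.
\end{equation}
Hence $m_T(t_k,y)\leq4C/3$ for some $t_k\in[r_k/2,r_k]$. This proves i).

For $\beta\in G\oplus G$ and $\lambda\in\rho(T_y)$, let $u(\lambda)\in\ker(T^*-\lambda)$ be the vector whose boundary data lie in $\beta+y$. As in \eqref{res},
\[u(\lambda)=u(\mu)+(\lambda-\mu)(T_y-\lambda)^{-1}u(\mu).\]
So $u$ is meromorphic on $\C$, and its principal parts take values in root subspaces of $T_y$. By \eqref{green} and Lemma~\ref{proj},
\[2|\Im\lambda|\,\|u(\lambda)\|^2\leq\|\Gamma_0u\|^2+\|\Gamma_1u\|^2\leq\|\beta\|^2/\vartheta_y(\lambda)^2.\]
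If $f$ is orthogonal to all root vectors, then $F(\lambda)=(u(\lambda),f)$ is entire and
\[\log|F(\lambda)|\leq C+\log\frac1{\vartheta_y(\lambda)}-\frac12\log|\Im\lambda|.\]
Fix $\lambda_0$ and average over the disc $|\lambda-\lambda_0|<r_k/2$. By subharmonicity and \eqref{mean},
\[\log|F(\lambda_0)|\leq C'-\tfrac12\log r_k\]
for all large $k$. Therefore $F\equiv0$. As $\beta$ is arbitrary, $f$ is orthogonal to every $\ker(T^*-\lambda)$, and $f=0$. The hypothesis on $y$ also holds for $y^{\bot_s}$, which gives the assertion about $T_y^*$.
\end{proof}

Boundary conditions in general position, in the sense of \cite[\S~10]{W1}, have the property that no $n^2+1$ of their Schubert hyperplanes share a point. The hyperplane of an exceptional boundary condition passes through $w$ or $w^{\bot_s}$. This gives the following.

\begin{corollary}
A transcendental entire operator with finite deficiency index $n$ has at most $2n^2$ Nevanlinna exceptional boundary conditions in general position. If $n=1$, it has at most two Nevanlinna exceptional boundary conditions in all.
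\end{corollary}

\begin{example}
The two hyperplanes cannot be replaced by a smaller set. Let $T=-i\,d/dx$ on $H_0^1(0,1;\C^n)$. Then $B(\lambda)=e^{i\lambda}I$ and $h_T(r)=nr/\pi+O(1)$. The points $w$ and $w^{\bot_s}$ are the boundary conditions $f(1)=0$ and $f(0)=0$.

The boundary condition $A_0f(0)+A_1f(1)=0$ is transversal to both if and only if $A_0$ and $A_1$ are invertible. Its eigenvalues are the zeros of $\det(A_0+A_1e^{i\lambda})$. If $A_0$ or $A_1$ is singular, the polynomial $\det(A_0+A_1z)$ either vanishes identically or has fewer than $n$ nonzero roots. So every point of the two hyperplanes is degenerate or has Nevanlinna defect at least $1/n$.
\end{example}

\section{Applications to matrix perturbations and Schr\"odinger operators}\label{s8}

Additive perturbations are extensions of operators that are not densely defined. Let $A$ be self-adjoint in $H$, and let $E$ be a closed subspace with orthogonal projection $P_E$. Assume that $\dim E<+\infty$ or that $A$ is bounded. The restriction $T$ of $A$ to $D(A)\cap E^\bot$ has the adjoint relation
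\[T^*=\{(f,Af+e):f\in D(A),\ e\in E\}.\]
The maps $\Gamma_0(f,Af+e)=e$ and $\Gamma_1(f,Af+e)=-P_Ef$ form a boundary triplet with
\[T_0=A,\qquad M(\lambda)=P_E(A-\lambda)^{-1}|_E.\]
The boundary condition $\Gamma_0=\Theta\Gamma_1$ gives the operator $A-\Theta P_E$.

Let $H_1$ be the smallest reducing subspace of $A$ that contains $E$. The part of $T$ in $H_1$ is simple, and the perturbation does not affect $H_1^\bot$. So Thm.~\ref{main} yields the following.

\begin{corollary}
Let $A$ be any self-adjoint operator and $E$ a finite-dimensional subspace. For Lebesgue almost every linear map $V:E\to E$, the operator $A+VP_E$ is quasi-similar to a normal operator. If $H_1=H$, this normal operator is $A^{ac}\oplus D$, where $D$ is diagonal with simple non-real eigenvalues.
\end{corollary}

Taking $E=H=\ell^2(\mathbb Z^d)$ and numbering the lattice points in order of increasing distance from the origin, we obtain from Thm.~\ref{real} a result on complex potentials.

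\begin{corollary}
Let $A=-\Delta+V_0$ on $\ell^2(\mathbb Z^d)$, where $V_0$ is any bounded real potential. Let $v(x)>0$ satisfy $\sum_x(1+|x|)^dv(x)<+\infty$. Let $\omega_x$ be independent, identically distributed, bounded complex random variables with a bounded density in $\C$. Then almost surely the operator $A+v(x)\omega_x$ is quasi-similar to $A^{ac}\oplus D$, where $D$ is diagonal with non-real eigenvalues. In particular it has no real eigenvalues, and if $A$ has no absolutely continuous spectrum, its eigenvectors are complete.
\end{corollary}

Finally, let $A=-d^2/dx^2+q$ on $\R$, where $q$ is real and locally integrable and both ends are in the limit point case. Fix distinct points $x_1,\dots,x_n$, and let $T$ be the restriction of $A$ to functions vanishing at these points. A boundary triplet is given by
\[(\Gamma_0f)_j=f'(x_j-)-f'(x_j+),\qquad(\Gamma_1f)_j=f(x_j).\]
Its Weyl function is the symmetric matrix of values of the Green function of $A$ at the points $x_j$. We split off the self-adjoint part of $T$ and apply Thm.~\ref{real} with the $\omega_j$ uniformly distributed in arbitrarily large discs.

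\begin{corollary}
For almost every $(\alpha_1,\dots,\alpha_n)\in\C^n$, the operator
\[-\frac{d^2}{dx^2}+q+\sum_{j=1}^n\alpha_j\delta(x-x_j)\]
is quasi-similar to a normal operator.
\end{corollary}

\end{document}
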